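# A short proof of the affine Orlicz Pólya–Szegő principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the affine Orlicz Pólya–Szegő inequalities of Lin and Xi, in full generality. A shear reduces the problem to an integral that polarization leaves unchanged. The same argument gives the equality cases. For Schwarz symmetrization it needs neither finite perimeter nor connectedness of the domain. We also show that the original equality statements need a correction: for a given strictly convex Orlicz function, they are true exactly when a doubling condition holds at infinity.

## 1. Results

### Setting

Let $n\ge2$. Write $x=(x',y)\in\mathbb R^{n-1}\times\mathbb R$ and $\nabla=(\nabla',\partial_y)$. Let $\Omega\subset\mathbb R^n$ be bounded and open, with volume $V$. Let $\phi:\mathbb R\to[0,\infty)$ be convex, with $\phi(0)=0$, and strictly monotone on at least one of $(-\infty,0]$ and $[0,\infty)$. Put $\Phi(t)=\max\{\phi(t),\phi(-t)\}$.

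Throughout, $f\in W_0^{1,\Phi}(\Omega)$ is nonnegative and, to avoid a trivial case, not zero. Thus $f\in W^{1,1}(\mathbb R^n)$ vanishes outside $\Omega$, and $\Phi(f/\lambda)$ and $\Phi(|\nabla f|/\lambda)$ are integrable for some $\lambda>0$. Define
$$
J_f(w)=\int\phi(w\cdot\nabla f)\,dx,\qquad B(f)=\{w\in\mathbb R^n:J_f(w)\le V\},\qquad \mathcal E(f)=|B(f)|^{-1/n}.
$$
The gauge of $B(f)$ is the Luxemburg norm $\inf\{\lambda>0:J_f(w/\lambda)\le V\}$. So $\mathcal E(f)$ is the affine Orlicz energy of [Lin, LX].

The Steiner symmetral $E^s$ of a set $E$ replaces each vertical section by the centred interval of the same length. The Schwarz symmetral $E^\star$ is the centred ball of the same volume. The functions $f^s$ and $f^\star$ are obtained by symmetrizing the superlevel sets of $f$. Their energies are defined with the same $V$.

**Theorem 1.** *We have $f^s\in W_0^{1,\Phi}(\Omega^s)$, $f^\star\in W_0^{1,\Phi}(\Omega^\star)$, $B(f)^s\subset B(f^s)$, and*
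$$\mathcal E(f^\star)\le\mathcal E(f^s)\le\mathcal E(f).$$

Call $f$ an *affine copy* of $g$ if $f(x)=g(Ax+x_0)$ a.e., for some $A\in SL(n)$ and $x_0\in\mathbb R^n$. For $g=f^s$ or $f^\star$, it is equivalent to require this only a.e. in $\Omega$, because $g\ge0$ and $\int g=\int f$. Put $M(x')=\operatorname{ess\,sup}_y f(x',y)$.

For the equality cases we assume
$$V<J_f(w)<\infty\quad\text{for at least one }w\in\mathbb R^n. \tag{H}$$
By (4) below, (H) holds whenever $J_f$ is finite everywhere. In particular, it holds for Lipschitz $f$ and every $\phi$. It also holds for every $f$ if $\Phi$ is *doubling at infinity*, meaning that $\Phi(2t)\le C\Phi(t)$ for $t\ge1$.

**Theorem 2.** *Let $\phi$ be strictly convex and assume (H).*

*(a) Suppose that:*

1. *the projection $\omega$ of $\Omega$ onto $\mathbb R^{n-1}$ is connected;*
2. *$\Omega$ has locally finite perimeter in $\omega\times\mathbb R$, and its inner normal $\nu$ satisfies $\nu_n\ne0$ at $\mathcal H^{n-1}$-a.e. point of $\partial^*\Omega\cap(\omega\times\mathbb R)$;*
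3. *$M>0$ a.e. in $\omega$, and $\partial_yf\ne0$ a.e. on $\{x\in\Omega:f(x)<M(x')\}$.*

*Then $\mathcal E(f)=\mathcal E(f^s)$ if and only if $f$ is an affine copy of $f^s$.*

*(b) Suppose that $\nabla f\ne0$ a.e. on $\{0<f<\operatorname{ess\,sup}f\}$. Then $\mathcal E(f)=\mathcal E(f^\star)$ if and only if $f$ is an affine copy of $f^\star$.*

Condition (H) does not appear in [LX], but it cannot be omitted.

**Theorem 3.** *Let $\phi$ be strictly convex, and suppose that $\Phi$ is not doubling at infinity. There are a ball $\Omega$ and a nonnegative $f\in W_0^{1,\Phi}(\Omega)$, with $f>0$ and $\partial_yf\neq0$ a.e. in $\Omega$, such that $f^s=f^\star$ and $\mathcal E(f)=\mathcal E(f^\star)$, but $f$ is not an affine copy of $f^\star$.*

### Previous results

For power functions, the Schwarz inequality originates in Zhang's affine Sobolev inequality [Z]. It is due to Lutwak, Yang and Zhang [LYZ1], to Cianchi, Lutwak, Yang and Zhang [CLYZ], and, in asymmetric form, to Haberl, Schuster and Xiao [HSX]. Wang [W] and Nguyen [N] found the equality cases. Nguyen's proof rests on the $L_p$ Busemann–Petty centroid inequality and uses homogeneity.

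Lin [Lin] proved the Orlicz inequality for log-concave functions and conjectured the general case. Lin and Xi proved it: their Theorems 2.1 and 2.2 are the inequalities in Theorem 1. Theirs is the only proof I know in this generality. The recent fractional Orlicz inequality of Li and Huang [LH] concerns a different energy and assumes power growth bounds.

The proof of the inequality in [LX] uses:

- Cianchi and Fusco's formulas for derivatives of distribution functions, and their approximation lemma [CF];
- the coarea formula and Vol'pert's slicing theorem;
- Burchard's continuity and approximation theorems for Steiner symmetrization [Bu].

Its equality cases also use an analysis of normals to subgraphs, further lemmas from [CF], and a characterization of ellipsoids.

### What is new

1. **A simpler proof.** None of the results just listed is used. Sections 2 and 3 prove Theorem 1 from textbook facts about $W^{1,1}$. The key is Lemma 5: each chord of $B(f)$ gets its own shear, after which the relevant integral is invariant under polarization. The same construction gives the equality cases.
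2. **A stronger Schwarz equality theorem.** Theorem 2(a) has the geometric hypotheses of [LX, Theorem 2.3]. Theorem 2(b) removes finite perimeter and connectedness from [LX, Theorem 2.4]. Lin and Xi suggested that finite perimeter should be unnecessary.
3. **A correction.** By Theorems 2 and 3, the equality statements of [LX] hold for a given strictly convex $\phi$ if and only if $\Phi$ is doubling at infinity. The source of the problem is [LX, Lemma 3.11], which asserts that $J_f=V$ on $\partial B(f)$. In fact $J_f$ can jump there from a value below $V$ to $+\infty$.

Several ingredients are borrowed. Proving an inclusion chord by chord is the scheme of Lutwak, Yang and Zhang [LYZ2], also followed in [LX]. Section 2 is the classical polarization method [BT, BS], reproved here. Lemma 5 is related in spirit to anisotropic symmetrization [VS]. Deducing convergence of gradients from strict convexity is Visintin's idea [Vi], used for polarizations in [HK]. The use of barycentres of sections comes from [CF, BCF].

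## 2. Polarization

Let $D_R$ be the centred ball of radius $R$. Let $X_R$ be the set of nonnegative functions in $W^{1,1}(\mathbb R^n)$ that vanish outside $D_R$. An *integrand* is a convex function $F:\mathbb R^n\to[0,\infty)$ with $F(0)=0$.

Write $h_k\rightharpoonup h$ if $h_k\to h$ in $L^1$ and $\nabla h_k\to\nabla h$ weakly in $L^1$. By the theorems of Rellich and Dunford–Pettis, a sequence in $X_R$ with uniformly integrable gradients has a subsequence converging in this sense to an element of $X_R$. By the lemmas of Mazur and Fatou, for every integrand,
$$h_k\rightharpoonup h\quad\Longrightarrow\quad\int F(\nabla h)\le\liminf_k\int F(\nabla h_k). \tag{1}$$
We also use that a Sobolev function is absolutely continuous on almost every line in a given direction, and that its gradient vanishes a.e. on each level set.

For $c\ne0$ put $\bar x=(x',2c-y)$. The *polarization* of $h\in X_R$ is
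$$
P_ch(x)=\begin{cases}\max\{h(x),h(\bar x)\},&|x|<|\bar x|,\\ \min\{h(x),h(\bar x)\},&|x|\ge|\bar x|.\end{cases}
$$
It vanishes outside $D_R$, and the two expressions have the same trace on $\{y=c\}$. Hence $P_ch\in X_R$. At almost every pair $\{x,\bar x\}$, polarization either keeps or exchanges the two values of $(h,\nabla'h,|\partial_yh|)$. Therefore:

**(P)** *On almost every vertical line, polarization preserves the joint distribution of $(h,\nabla'h,|\partial_yh|)$. In particular, it preserves $\int F(\nabla h)$ whenever $F$ is even in its last variable.*

**Lemma 4.** *Let $h\in X_R$.*

*(a) There are functions $h_k\rightharpoonup h^s$, each obtained from $h$ by finitely many polarizations.*

*(b) If an integrand $F$ is even in its last variable, then $\int F(\nabla h^s)\le\int F(\nabla h)$.*

*(c) There are functions $h_k\rightharpoonup h^\star$, each obtained from $h$ by finitely many Steiner symmetrizations in hyperplanes through the origin.*

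*Proof.* Polarizations and symmetrizations are contractions in $L^1$. For polarization this is checked on each pair $\{x,\bar x\}$. For symmetrization it follows from the layer-cake formula, since centred intervals, or centred balls, are nested.

Moreover, a polarization or Steiner symmetrization strictly decreases
$$I(g)=\int|x|^2g\,dx$$
unless it fixes $g$. Indeed, polarization moves the larger value of each pair to the point nearer the origin. For Steiner symmetrization, the centred interval uniquely minimizes $\int_Ey^2\,dy$ among sets $E$ of given length.

(a) Let $\mathcal O$ be the set of all finitely iterated polarizations of $h$. Their gradients are uniformly integrable by (P). So the $L^1$-closure $\overline{\mathcal O}$ is a compact subset of $X_R$, and each $P_c$ maps it into itself. A minimizer $g$ of $I$ on $\overline{\mathcal O}$ is therefore fixed by every $P_c$.

By Fubini, $g(x',y)\ge g(x',\tilde y)$ for a.e. $(x',y,\tilde y)$ with $|y|<|\tilde y|$. This says that $g=g^s$. All members of $\mathcal O$, and hence of $\overline{\mathcal O}$, have Steiner symmetral $h^s$. Thus $h^s=g\in\overline{\mathcal O}$, which gives (a).

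(b) Combine (a), (P) and (1).

(c) Now let $\mathcal O$ consist of the iterated Steiner symmetrals of $h$. By (b),
$$\sup_{g\in\mathcal O}\int(|\nabla g|-t)_+\le\int(|\nabla h|-t)_+\longrightarrow0\qquad(t\to\infty),$$
so the gradients are again uniformly integrable. As before, some $g\in\overline{\mathcal O}$ is fixed by every Steiner symmetrization. It is invariant under all reflections, so it is radial. It is nonincreasing in $|y|$ on vertical lines arbitrarily near the origin, so it is radially nonincreasing. Hence $g=g^\star=h^\star$. ∎

## 3. The inequality

**Lemma 5.** *For $z\in\mathbb R^{n-1}\setminus\{0\}$ and $m,d\in\mathbb R$,*
$$2J_{f^s}(z,d)\le J_f(z,m+d)+J_f(z,m-d). \tag{2}$$

*Proof.* Choose $a\in\mathbb R^{n-1}$ with $a\cdot z=m$, and put
$$h(x',y)=f(x',y+a\cdot x'),\qquad F(\xi)=\phi\big((z,d)\cdot\xi\big)+\phi\big((z,-d)\cdot\xi\big). \tag{3}$$
The shear only translates vertical lines, so $h^s=f^s$. By the chain rule, $J_h(z,\pm d)=J_f(z,m\pm d)$. Thus the right side of (2) is $\int F(\nabla h)$. Since $f^s$ is even in $y$, the left side is $\int F(\nabla h^s)$. Finally, $F$ is even in its last variable, so Lemma 4(b) applies. ∎

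*Proof of Theorem 1.* The functions $f$, $f^s$ and $f^\star$ are equimeasurable. The Orlicz–Sobolev memberships therefore follow from Lemma 4 and (1), with $F(\xi)=\Phi(|\xi|/\lambda)$.

We first bound the sublevel sets of $J$. For $h\in X_R$,
$$|w|^2\int h=-\int(w\cdot x)(w\cdot\nabla h)\le R|w|\int|w\cdot\nabla h|.$$
The positive and negative parts of $w\cdot\nabla h$ have equal integrals. Also, $\phi(t)\ge\Phi(1)(t_\pm-1)$ for all $t$, for one choice of sign. Hence
$$J_h(w)\ge\Phi(1)\Big(\frac{|w|}{2R}\int h-|D_R|\Big). \tag{4}$$
The function $J_f$ is convex, lower semicontinuous by Fatou's lemma, and finite near $0$, with $J_f(0)=0$. So for every $\tau>0$, the set $\{J_f\le\tau\}$ is a convex body with $0$ in its interior. The same holds for $f^s$ and $f^\star$.

The Steiner symmetral of a convex body $K$ is the convex body
$$K^s=\{(z,d):(z,m+d),\,(z,m-d)\in K\text{ for some }m\}.$$
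Thus (2) gives, first for points with $z\ne0$ and then by taking closures,
$$\{J_f\le\tau\}^s\subset\{J_{f^s}\le\tau\}\qquad(\tau>0). \tag{5}$$
Taking $\tau=V$ proves $B(f)^s\subset B(f^s)$ and $\mathcal E(f^s)\le\mathcal E(f)$.

Next take $f_k\rightharpoonup f^\star$ from Lemma 4(c). We have just shown that $|B(f_k)|\ge|B(f)|$. By (4), all the sets $B(f_k)$ lie in one ball. By (1), any point lying in infinitely many of them lies in $B(f^\star)$. Hence
$$|B(f^\star)|\ge\big|\limsup_kB(f_k)\big|\ge\limsup_k|B(f_k)|\ge|B(f)|.$$
Applying this to $f^s$ in place of $f$ gives $\mathcal E(f^\star)\le\mathcal E(f^s)$. ∎

## 4. Equality

If $f(x)=g(Ax+x_0)$ with $A\in SL(n)$, then $J_f(w)=J_g(Aw)$. So $\mathcal E$ and (H) are invariant under such maps. This proves the "if" parts of Theorem 2.

In the next two lemmas, $\phi$ is strictly convex, (H) holds, $g=f^s$, and $\mathcal E(f)=\mathcal E(g)$.

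**Lemma 6.** *There are a basis $z_1,\dots,z_{n-1}$ of $\mathbb R^{n-1}$ and numbers $m_1,\dots,m_{n-1}$ with the following property. For each $(z,m)=(z_j,m_j)$, on almost every vertical line the triples*
$$\big(f,\ (z,m)\cdot\nabla f,\ |\partial_yf|\big)\quad\text{and}\quad\big(g,\ z\cdot\nabla'g,\ |\partial_yg|\big) \tag{6}$$
*have the same distribution.*

*Proof.* **Step 1: equality in (2).** Nested convex bodies of equal volume coincide, so $B(g)=B(f)^s$. By (H), for some finite $\tau>V$ the body $\{J_f\le\tau\}$ properly contains $B(f)$. By (5), the body $K=\{J_g\le\tau\}$ then has larger volume than $B(g)$. Hence
$$\Gamma=\partial B(g)\cap\operatorname{int}K$$
is a nonempty relatively open subset of $\partial B(g)$. The convex function $J_g$ is continuous on $\operatorname{int}K$, so $J_g=V$ on $\Gamma$.

The positive multiples of points of $\Gamma$ form an open set. We may therefore choose $(z_j,d_j)\in\Gamma$ with $d_j\ne0$ and with $z_1,\dots,z_{n-1}$ linearly independent. Since $B(g)=B(f)^s$, there are $m_j$ with $(z_j,m_j\pm d_j)\in B(f)$. For each $(z,m,d)=(z_j,m_j,d_j)$, both sides of (2) then equal $2V$.

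**Step 2: convergence of derivatives.** Fix such a triple. Define $h$ and $F$ by (3), and take iterated polarizations $h_k\rightharpoonup g$ of $h$. By (P), $\int F(\nabla h_k)=\int F(\nabla g)=2V$. Applying (1) to $(h_k+g)/2\rightharpoonup g$, we see that the nonnegative functions
$$F(\nabla h_k)+F(\nabla g)-2F\Big(\frac{\nabla h_k+\nabla g}2\Big)$$
tend to $0$ in $L^1$. Pass to a subsequence along which they tend to $0$ a.e. and $h_k\to g$ a.e.

By strict convexity, $\phi(s)+\phi(t)-2\phi(\frac{s+t}2)$ is positive for $s\ne t$, and it increases as $s$ moves away from $t$. It follows that $(z,\pm d)\cdot\nabla h_k\to(z,\pm d)\cdot\nabla g$ a.e. Since $d\neq0$,
$$(h_k,\ z\cdot\nabla'h_k,\ |\partial_yh_k|)\longrightarrow(g,\ z\cdot\nabla'g,\ |\partial_yg|)\quad\text{a.e.}$$
On almost every vertical line, the triples on the left vanish outside a fixed bounded interval. By (P) and the chain rule, they all have the distribution of the first triple in (6). By dominated convergence for bounded continuous test functions, so does their limit. ∎

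**Lemma 7.** *(a) On almost every vertical line, $f$ is first nondecreasing and then nonincreasing.*

*(b) Suppose also that $\partial_yf\ne0$ a.e. on $\{0<f<M\}$, and that $\{f>0\}$ agrees a.e. with a bounded open set $U$. Assume that the projection $\omega$ of $U$ is connected and that the barycentre*
$$b(x')=\frac{\int y\,\mathbf 1_U(x',y)\,dy}{\int\mathbf 1_U(x',y)\,dy}$$
*belongs to $W^{1,1}_{\rm loc}(\omega)$. Then, for some $a\in\mathbb R^{n-1}$ and $c\in\mathbb R$,*
$$f(x',y)=g(x',y-a\cdot x'-c)\quad\text{a.e.} \tag{7}$$

*Proof.* Fix $x'$ outside a suitable null set. The functions $u=f(x',\cdot)$ and $v=g(x',\cdot)$ are absolutely continuous and compactly supported, with maximum $M=M(x')$.

(a) By (6), $\int|u'|=\int|v'|=2M$. The variation of $u$ on either side of a maximum point is at least $M$, with equality only if $u$ is monotone on that side.

(b) *Each section is symmetric.* Let $x'\in\omega$, so that $M>0$. For $0<t<M$, the hypothesis gives $|\{v=t\}|=|\{u=t\}|=0$. Hence, on $\{0<v<M\}$, the value of $v$ determines $|y|$.

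The functions $z_j\cdot\nabla'g$ and $|v'|$ are even in $y$. On that set they can therefore be written as $\alpha_j(v)$ and $\beta(v)$, with $\alpha_j$ and $\beta$ Borel. By (6),
$$(z_j,m_j)\cdot\nabla f=\alpha_j(u),\qquad |u'|=\beta(u)\qquad\text{a.e. on }\{0<u<M\}. \tag{8}$$
Since $u'\ne0$ a.e. there, we may take $\beta>0$.

For $0\le t<M$, part (a) shows that $\{t<u<M\}$ consists of two intervals, one on each side of $\{u=M\}$. On each of them $u$ is monotone, so each has length
$$\int\frac{|u'|}{\beta(u)}\,dy=\int_t^M\frac{ds}{\beta(s)}.$$
Thus all the intervals $\{u>t\}$ have the same centre. Taking $t=0$ identifies it as $b(x')$. Hence $f(x',y)=g(x',y-b(x'))$.

*The centre is affine.* For $t>0$ put
$$f_t=\min\{f,t\},\qquad L(x')=\int f_t\,dy,\qquad N(x')=\int yf_t\,dy.$$
The functions $L$ and $N$ are bounded and belong to $W^{1,1}$, with derivatives obtained under the integral sign. The symmetry just proved gives $N=bL$ on $\omega$.

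Let $(z,m)=(z_j,m_j)$. On almost every line with $M>t$, (8) shows that $(z,m)\cdot\nabla f_t$ is a function of $u$. It is therefore even about $b$. Integration by parts in $y$ and the product rule give
$$
0=\int(y-b)\,(z,m)\cdot\nabla f_t\,dy
=z\cdot\nabla N-b\,z\cdot\nabla L-mL
=L\,(z\cdot\nabla b-m).
$$
Here $L>0$. Letting $t\to0$ along a sequence, we obtain $z_j\cdot\nabla b=m_j$ a.e. in $\omega$, for every $j$. So $\nabla b$ is constant. Since $\omega$ is connected, $b$ is affine. Both sides of (7) vanish for a.e. $x'\notin\omega$, so (7) follows. ∎

*Proof of Theorem 2(a).* Assume equality. Since $\nabla f=0$ a.e. on $\{f=0\}$, hypothesis 3 gives $f>0$ a.e. in $\Omega$. To apply Lemma 7(b) with $U=\Omega$, it remains to check that $b\in W^{1,1}_{\rm loc}(\omega)$.

Let $\Sigma=\partial^*\Omega\cap(\omega\times\mathbb R)$, and put $\ell_k(x')=\int y^k\mathbf 1_\Omega\,dy$ for $k=0,1$. We use the Gauss–Green formula and the area formula for the projection of the rectifiable set $\Sigma$ [AFP, Chapters 2 and 3]. For $\eta\in C_c^1(\omega)$, $i<n$, and Borel sets $Z\subset\omega$, they read
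$$
\int_\omega\ell_k\,\partial_i\eta\,dx'=-\int_\Sigma\eta(x')\,y^k\nu_i\,d\mathcal H^{n-1},
\qquad
\int_{\Sigma\cap(Z\times\mathbb R)}|\nu_n|\,d\mathcal H^{n-1}=\int_Z\#\{y:(x',y)\in\Sigma\}\,dx'.
$$
By the second formula and hypothesis 2, $\mathcal H^{n-1}(\Sigma\cap(Z\times\mathbb R))=0$ whenever $|Z|=0$. The first formula then shows that the distribution $\partial_i\ell_k$ is an absolutely continuous measure. So $\ell_0,\ell_1\in W^{1,1}_{\rm loc}(\omega)$.

Both functions are bounded. Since $\Omega$ is open, $\ell_0$ is locally bounded away from zero. Hence $b=\ell_1/\ell_0\in W^{1,1}_{\rm loc}(\omega)$, and (7) finishes the proof. ∎

*Proof of Theorem 2(b).* Assume equality. Replacing $f$ by an affine copy, we may suppose that
$$\int x f\,dx=0,\qquad\int x_ix_jf\,dx=\kappa\,\delta_{ij}\quad\text{with }\kappa>0. \tag{9}$$
By Theorem 1, Steiner symmetrization in any direction preserves $\mathcal E(f)$. So Lemma 7(a) holds in every direction.

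Let $E=\{f>0\}$, and let $r$ lie on a segment $[p,q]$. Apply Lemma 7(a) in the direction $q-p$. For a.e. $\xi$, if $p+\xi$ and $q+\xi$ lie in $E$, then so does $r+\xi$. Hence
$$|(r+D_\varepsilon)\setminus E|\le|(p+D_\varepsilon)\setminus E|+|(q+D_\varepsilon)\setminus E|.$$
The density points of $E$ thus form a convex set, so $E$ agrees a.e. with a bounded open convex set $U$. In every direction, the barycentre function of $U$ is the average of a convex and a concave function. It is therefore locally Lipschitz.

By Fubini, for a.e. unit vector $e$ we have $e\cdot\nabla f\ne0$ a.e. on $\{\nabla f\ne0\}$. Lemma 7(b) applies in each such direction. In orthonormal coordinates with $e$ vertical, (7) and (9) give
$$0=\int yf=\int(a\cdot x'+c)f=c\int f,\qquad 0=\int y\,x'f=\int(a\cdot x'+c)\,x'f=\kappa a.$$
So $a=0$ and $c=0$. Thus $f$ equals its Steiner symmetral in almost every direction. It is invariant under a dense set of reflections, and hence under all reflections. As in Lemma 4(c), $f=f^\star$. ∎

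**Remark.** Condition (H) was used only to find a nonempty open piece of $\partial B(f^s)$ on which $J_{f^s}=V$. The argument in [LX] uses that identity on the whole boundary. Whenever it is valid for the Steiner symmetrals of $f$, the proofs above apply without (H).

## 5. Proof of Theorem 3

We construct a function whose body $B(f)$ is determined entirely by a singularity at the origin.

Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and put
$$\Psi(s)=\int\phi(s\theta_1)\,d\sigma(\theta),\qquad s\ge0.$$
This function is increasing. With $\gamma=\sigma\{\theta_1\ge\frac12\}>0$, it satisfies
$$\gamma\,\Phi(s/2)\le\Psi(s)\le\Phi(s).$$
For every $k\ge1$ there is $s_k\ge1$ such that
$$\Psi\big((1+1/k)s_k\big)>2^k\Psi(s_k).$$
Otherwise, iteration would give $\Psi(4s)\le C\Psi(s)$ for $s\ge1$, and $\Phi$ would be doubling at infinity.

The numbers $2^{-k}/\Psi(s_k)$ have a finite sum, which we write as $|D_\rho|$. Divide $D_\rho\setminus\{0\}$, from the outside inwards, into concentric shells $A_k$ with $|A_k|=2^{-k}/\Psi(s_k)$.

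Choose $\varepsilon>0$ with $\Phi(\varepsilon)\le\frac12$. Let $\Omega$ be the open ball with centre $Te_n$ and radius $\rho+2T$, where $T>0$ is so large that $V>2$. Define $f$, continuous away from the origin, as follows.

- Outside $\Omega$, let $f=0$.
- On the sphere $|x-re_n|=\rho+2r$, for $0\le r\le T$, let $f=\varepsilon(T-r)$. These spheres foliate the region between $\partial D_\rho$ and $\partial\Omega$.
- In $D_\rho$, let $f$ be radially decreasing, with $|\nabla f|=s_k$ on $A_k$.

In the foliated region, $\nabla f=-\varepsilon\theta/(2+\theta_n)$, where $\theta$ is the outer unit normal to the sphere through the point. So $|\nabla f|\le\varepsilon$ there. Also, $f>0$ and $\partial_yf\ne0$ a.e. in $\Omega$. Moreover,
$$\int\Phi(|\nabla f|/2)\le\gamma^{-1}\sum_k|A_k|\Psi(s_k)+\frac V2<\infty.$$
Thus $\nabla f$ is integrable, and truncating $f$ near the origin shows that $f\in W^{1,1}(\mathbb R^n)$. Jensen's inequality on vertical lines gives
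$$\int\Phi\Big(\frac f{2\operatorname{diam}\Omega}\Big)\le\int\Phi(|\nabla f|/2).$$
Hence $f\in W_0^{1,\Phi}(\Omega)$.

The superlevel sets of $f$ are balls centred on the vertical axis, so $f^s=f^\star$. These balls are not concentric, so $f$ is not an affine copy of $f^\star$.

On the other hand, $f=f^\star$ in $D_\rho$, and
$$\int_{D_\rho}\phi(w\cdot\nabla f)\,dx=\sum_k2^{-k}\,\frac{\Psi(|w|s_k)}{\Psi(s_k)}.$$
This sum is at most $1$ for $|w|\le1$, and it is infinite for $|w|>1$. Therefore
$$J_f(w)\le1+\frac V2<V\quad(|w|\le1),\qquad J_{f^\star}(w)=\infty\quad(|w|>1).$$
So $B(f^\star)\subset\overline{D_1}\subset B(f)$. Theorem 1 now forces $\mathcal E(f)=\mathcal E(f^\star)$. ∎
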